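\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\eps}{\epsilon}
\newcommand{\CI}{{\rm CI}}
\newcommand{\AR}{{\rm AR}}
\newcommand{\SII}{{\rm SII}}
\newcommand{\LII}{{\rm LII}}
\newcommand{\ML}{{\rm ML}}
\renewcommand{\SS}{{\rm SS}}
\newcommand{\FR}{{\rm FR}}
\newcommand{\B}[2]{B_{#1}(#2)}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\slice}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\cs}{{\rm c}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\spt}{\operatorname{spt}}
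\newcommand{\Fill}{\operatorname{FillVol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Higher rank hyperbolicity]{A short proof of the characterizations of higher rank hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldhirsch and Lang showed that six higher rank analogs of Gromov
hyperbolicity are equivalent for proper metric spaces with cone inequalities.
We give a shorter proof. Both isoperimetric inequalities in their list are
derived from one proposition, which finds a uniformly thick piece in every
minimizing current whose mass is large compared with that of its boundary.
\end{abstract}

\maketitle


\section{Introduction}

A geodesic space can be recognized as Gromov hyperbolic from its triangles,
from its quasi-geodesics, from the areas enclosed by its loops, or from its
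rescaled limits. Building on work of Wenger~\cite{Wen-AR} and of Kleiner and
Lang~\cite{KleL}, Goldhirsch and Lang~\cite{GolL} proved that these points of
view remain equivalent in rank $n$, under a weak hypothesis of non-positive
curvature. Roughly speaking, if no $(n+1)$-dimensional normed ball appears at
large scales, then $n$-cycles have fillings of less than Euclidean size, and
those with volume growth of order $r^n$ behave like triangles in a hyperbolic
space; the converses hold too. The purpose of this paper is to give a simpler
proof of their theorem.

Here is the precise setting. Let $X = (X,d)$ be a proper metric space. We write
$\B{x}{r}$ for closed balls and $[A]_t := \{x : d(x,A) \le t\}$ for closed
neighborhoods, with $d(x,\emptyset) = \infty$. The groups of compactly
supported metric integral $k$-currents and $k$-cycles are $\bI_{k,\cs}(X)$ and
$\bZ_{k,\cs}(X)$, and $\M$ is the mass (see Sect.~\ref{sect:prelim}).
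A {\em filling\/} of $Z \in \bZ_{k,\cs}(X)$ is a $V \in \bI_{k+1,\cs}(X)$ with
$\d V = Z$, and $\Fill(Z) = \Fill_X(Z)$ is the infimal mass of a filling.
{\em Condition $(\CI_n)$} asks for a constant $c$ with two properties: all
$x,y \in X$ are connected by a curve of length at most $c\,d(x,y)$; and if
$1 \le k \le n$ and $R \in \bZ_{k,\cs}(X)$ is supported in a ball of radius $r$,
then $R$ has a filling of mass at most $c\,r\,\M(R)$. We write $(\CI_n)[c]$ to
specify the constant. All $\CAT(0)$ spaces satisfy this condition.

Let $a \ge 0$, $C > 0$, and $L,Q \ge 1$. An $n$-current $S$ has
{\em $(C,a)$-controlled density\/} if $\M(S \on \B{x}{r}) \le Cr^n$ whenever
$x \in X$ and $r > a$. Given a closed set $Y \supset \spt(\d S)$, a $k$-current
$S$ is {\em $(Q,a)$-quasi-minimizing mod~$Y$} if, for all $x \in \spt(S)$ and
almost all $r$ with $a < r < d(x,Y)$,
\[
  \M(S \on \B{x}{r}) \le Q\,\M(T)
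\]
for every $T \in \bI_{k,\cs}(X)$ having the same boundary as $S \on \B{x}{r}$.
A map $f$ is an {\em $(L,a)$-quasi-isometric embedding\/} if
$L^{-1}d(x,y) - a \le d(f(x),f(y)) \le L\,d(x,y) + a$ for all $x,y$.
In the theorem, $a \ge 0$ is arbitrary and no constant depends on it.

\begin{theorem}[Goldhirsch--Lang] \label{thm:main}
Let $n \ge 1$. For a proper metric space $X$ with $(\CI_n)$, each of the
following statements implies all the others.
\begin{enumerate}
\item[$(\AR_n)$]
  {\em (asymptotic rank)} No unit ball of a normed space of finite dimension
  greater than $n$ is a Gromov--Hausdorff limit of spaces $(Y_i,r_i^{-1}d)$ with
  $Y_i \sub X$ and $r_i \to \infty$.
\item[$(\SII_n)$]
  {\em (sub-Euclidean isoperimetric inequality)} Given $\eps > 0$, there is an
  $M_0 > 0$ with $\Fill(Z) < \eps\max\{M_0,\M(Z)\}^{(n+1)/n}$ for all
  $Z \in \bZ_{n,\cs}(X)$.
\item[$(\LII_n)$]
  {\em (linear isoperimetric inequality)} For some $\nu > 0$ and every $C > 0$
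  there is a $\lambda > 0$ with $\Fill(Z) \le \max\{\lambda,\nu a\}\,\M(Z)$
  for all $Z \in \bZ_{n,\cs}(X)$ of $(C,a)$-controlled density.
\item[$(\ML_n)$]
  {\em (Morse lemma)} Given $C > 0$ and $Q \ge 1$, there is an $l \ge 0$ such
  that $\spt(Z) \sub [Y]_{\max\{l,4a\}}$ whenever $Z \in \bZ_{n,\cs}(X)$ has
  $(C,a)$-controlled density and is $(Q,a)$-quasi-minimizing mod the closed
  set~$Y$.
\item[$(\SS_n)$]
  {\em (slim simplices)} Given $L \ge 1$, there is a $D \ge 0$ with the
  following property. Let $\Delta \sub \R^{n+1}$ be an $(n+1)$-simplex, $F$ a
  facet, and $G$ the union of the other facets. If $f \colon \d\Delta \to X$
  is an $(L,a)$-quasi-isometric embedding on every facet, then
  $f(F) \sub [f(G)]_{D(1+a)}$.
\item[$(\FR_n)$]
  {\em (filling radius)} Given $C > 0$, there is an $h > 0$ such that each
  $Z \in \bZ_{n,\cs}(X)$ of $(C,a)$-controlled density has a filling supported
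  in $[\spt(Z)]_{\max\{h,a\}}$.
\end{enumerate}
\end{theorem}

The filling volumes here are attained (Lemma~\ref{lem:plateau}). Our proof gives
$\nu = 1$ in $(\LII_n)$ and $2a$ in place of $4a$ in $(\ML_n)$. It also gives
the uniform version for classes of spaces proved in~\cite{GolL}; see the end of
Sect.~\ref{sect:slim}.

The difficult part of the theorem is to get from $(\AR_n)$ to the two
isoperimetric inequalities. For $(\SII_n)$ this was first done by
Wenger~\cite{Wen-AR}, by means of his thick-thin decomposition~\cite{Wen-CT}
and his theorem on flat convergence~\cite{Wen-FC}. The shortest earlier proof
known to us is the one in~\cite{GolL}. There a cycle is replaced by a nearby
one, found through a variational problem of Huang, Kleiner, and
Stadler~\cite{HuaKS}. The new cycle has a lower density bound, but as it has
moved, its support and its upper density have to be estimated afresh.
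Weak convergence is then converted into small fillings with the help of a
theorem on thin cycles, an iterated splitting, a uniform weak norm,
Kantorovich--Rubinstein duality, and an injective hull.

We leave the cycle alone and discard part of its minimizing filling $V$.
If $\M(V) > \lambda\,\M(\d V)$, then $V$ has a non-zero piece $W$ with
$\M(\d W) \le \M(\d V)$ whose density at all scales $r \le \lambda$ is bounded
below at {\em every\/} point of $\spt(W)$, boundary points included
(Proposition~\ref{prop:thick}). The functional that produces $W$ is that
of~\cite{HuaKS}, restricted to pieces of $V$, and the only competitor needed is
$W$ with a ball removed. Because $W$ lies inside $V$, upper bounds for $V$ hold
for $W$ at no cost, and this reduces $(\SII_n) \Rightarrow (\LII_n)$ to a few
lines. Because $W$ is thick, the limit argument for
$(\AR_n) \Rightarrow (\SII_n)$ takes place in a single compact space. There one
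finite partition is enough to pass from weak convergence to small fillings, so
that none of the five tools just listed is needed.

The other implications follow~\cite{KleL} and~\cite{GolL} more closely, and the
sources are indicated as we go. One further shortcut is to prove
$(\FR_n) \Rightarrow (\SS_n)$ from the same lemma as
$(\ML_n) \Rightarrow (\SS_n)$, which saves a separate limit argument for
$(\FR_n) \Rightarrow (\AR_n)$. Apart from the basic theory of metric currents,
we quote only Gromov's compactness theorem, Kirchheim's differentiation
theorem, and Wenger's Euclidean isoperimetric inequality. None of them involves
the rank, and the earlier proofs depend on all three.

Working with the filling instead of the cycle is also the strategy of
Peteranderl~\cite{Pet}. He takes $(\SII_n)$ as input and, by a deformation
argument, obtains a linear inequality for all $n$-cycles in complete $\CAT(0)$
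spaces of finite asymptotic Nagata dimension. Examples of Stadler~\cite{Sta}
show that in general the density hypothesis in $(\LII_n)$ cannot be omitted.

Sect.~\ref{sect:prelim} contains the background. Thick pieces are constructed
in Sect.~\ref{sect:thick}, and Sect.~\ref{sect:null} treats cycles converging
weakly to zero. In Sect.~\ref{sect:ii} we prove
\[
  (\AR_n) \Rightarrow (\SII_n) \Leftrightarrow (\LII_n).
\]
Sect.~\ref{sect:simplex} associates a cycle with a map as in $(\SS_n)$, and
Sect.~\ref{sect:slim} completes the proof with
\[
  (\SII_n) \Rightarrow (\ML_n) \Rightarrow (\SS_n), \quad
  (\SII_n) \Rightarrow (\FR_n) \Rightarrow (\SS_n) \Rightarrow (\AR_n).
\]


\section{Preliminaries} \label{sect:prelim}

\subsection*{Currents}
Our references are \cite{AmbK} and~\cite{Lan}. A $k$-current in a proper metric
space $X$ is a functional on tuples $(f_0,\dots,f_k)$ of Lipschitz functions,
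with $f_0$ compactly supported. The locally integral currents form a chain
complex $\bI_{*,\loc}(X)$, and those with compact support form the subcomplex
$\bI_{*,\cs}(X)$. Elements of $\bI_{0,\cs}(X)$ are finite integer combinations
of point masses $\bb{x}$; they count as cycles when the coefficients sum to
zero.

Each $S \in \bI_{k,\loc}(X)$ has a mass measure $\|S\|$, with support $\spt(S)$
and total mass $\M(S)$, and $\|S+T\| \le \|S\| + \|T\|$. For a bounded Borel
function $u$, the current $S \on u$ is obtained by multiplying $f_0$ by $u$,
and its mass measure is $|u|\,\|S\|$. Characteristic functions give the
restrictions $S \on A$ to Borel sets. A current supported in a closed set can
be regarded as a current in that set, and conversely, without change of mass.
A Lipschitz map $g$ induces a chain map $g_\#$ on $\bI_{*,\cs}$, with
$\spt(g_\#S) \sub g(\spt(S))$ and $\M(g_\#S) \le \Lip(g)^k\,\M(S)$.

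In $\R^n$, an oriented convex polytope $\sigma$ defines an integral current
$\bb{\sigma}$, whose mass measure is Lebesgue measure on $\sigma$ if
$\dim\sigma = n$. A cycle in a compact convex set bounds a cone in that set,
and $\bZ_{n,\cs}(\R^n) = \{0\}$.

\subsection*{Slicing}
Let $S \in \bI_{k,\loc}(X)$ with $k \ge 1$, let $x \in X$, and put
$m(s) := \|S\|(\B{x}{s})$. For almost all $s > 0$, both $S \on \B{x}{s}$ and
the slice
\[
  \slice{S,x,s} := \d(S \on \B{x}{s}) - (\d S) \on \B{x}{s}
\]
belong to $\bI_{*,\cs}(X)$, the slice is supported in
$\spt(S) \cap \{d(x,\cdot) = s\}$, and
\begin{equation} \label{eq:slice}
  \M(\slice{S,x,s}) \le m'(s)
\end{equation}
(Sect.~6 and Theorem~8.5 in~\cite{Lan}). We slice only at such radii. We also
use without comment that $\int_s^t u' \le u(t) - u(s)$ for non-decreasing~$u$.

\subsection*{Compactness}
Weak convergence $S_i \to S$ is pointwise convergence of functionals. It
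implies $\d S_i \to \d S$, and $\|S\|(O) \le \liminf_i \|S_i\|(O)$ for open
sets~$O$. The first of the next two results is a case of Theorem~8.10
in~\cite{Lan}; the second is from Sect.~6 of~\cite{Gro}.

\begin{theorem} \label{thm:cpt}
If $X$ is proper and $k \ge 1$, then every sequence in $\bI_{k,\loc}(X)$ with
bounded masses and boundary masses has a subsequence with a weak limit in
$\bI_{k,\loc}(X)$.
\end{theorem}

\begin{theorem} \label{thm:gromov}
Let $K_1,K_2,\dots$ be compact metric spaces of bounded diameters. Suppose that
for each $r > 0$ the number of $r$-balls needed to cover $K_i$ is bounded
in~$i$. Then the members of a subsequence embed isometrically into one compact
metric space.
\end{theorem}

\subsection*{Rectifiability}
Normed balls arise from currents by a standard blow-up (compare
Proposition~3.1 in~\cite{Wen-AR}).

\begin{lemma} \label{lem:blowup}
If $k \ge 1$ and $0 \ne S \in \bI_{k,\cs}(X)$, then there are sets
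$A_j \sub \spt(S)$ such that $(A_j,j\,d)$ converges in the Gromov--Hausdorff
sense, as $j \to \infty$, to the unit ball of a $k$-dimensional normed space.
\end{lemma}

\begin{proof}
By the parametric representation of integer rectifiable currents (Theorem~4.5
in~\cite{AmbK}), some compact set $E \sub \R^k$ of positive measure admits a
bi-Lipschitz embedding $\psi \colon E \to \spt(S)$. Kirchheim's theorem
(Theorem~2 in~\cite{Kir}, applied to a Lipschitz extension of $\psi$ with
values in $\ell^\infty$) provides, at almost every $z \in E$, a seminorm with
\[
  d(\psi(u),\psi(v)) = \|u-v\| + o(|u-z| + |v-z|) \quad (u,v \in E).
\]
Take such a $z$ that is a density point of $E$, and translate it to $0$. Then
$d(\cdot,jE) \to 0$ locally uniformly on $\R^k$. As $\psi$ is bi-Lipschitz, it
follows that $\|\cdot\|$ is a norm. Its unit ball $B$ is the Hausdorff limit of
$B \cap jE$, so the sets $A_j := \psi(E \cap j^{-1}B)$ are as required.
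\end{proof}

\subsection*{Fillings}
From now on, $X$ is proper and satisfies $(\CI_n)[c]$, a condition that is
invariant under scaling of the metric. For $0 \le k \le n$,
\begin{equation} \label{eq:cone}
  \Fill(R) \le c\,r\,\M(R)
  \quad \text{if $R \in \bZ_{k,\cs}(X)$ is supported in an $r$-ball;}
\end{equation}
when $k = 0$, join $\M(R)/2$ pairs of points by curves of length at most $2cr$.
Wenger's Euclidean isoperimetric inequality (Theorem~1.2 in~\cite{Wen-EII}; see
Sect.~2 of~\cite{KleL} for this formulation) states that there is a
$\gamma = \gamma(n,c) \ge 1$ with
\begin{equation} \label{eq:eii}
  \Fill(R) \le \gamma\,\M(R)^{(k+1)/k}
  \quad \text{for all $R \in \bZ_{k,\cs}(X)$, $1 \le k \le n$.}
\end{equation}
Put $\theta := (n+1)^{-(n+1)}\gamma^{-n}$. We include the proofs of two familiar
consequences (compare Lemma~3.3 and Theorem~2.4 in~\cite{KleL}).

\begin{lemma} \label{lem:growth}
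Let $1 \le k \le n+1$, and let $S \in \bI_{k,\loc}(X)$ be
$(Q,a)$-quasi-minimizing mod $Y$. If $x \in \spt(S)$ and $a < r < d(x,Y)$, then
\[
  \|S\|(\B{x}{r}) \ge \theta\,Q^{1-k}(r-a)^k.
\]
\end{lemma}

\begin{proof}
Let $m(s) := \|S\|(\B{x}{s}) > 0$. For almost all $s \in (a,r)$, the cycle
$\d(S \on \B{x}{s})$ has mass at most $m'(s)$. If $k \ge 2$, quasi-minimality
and~\eqref{eq:eii} give $m \le Q\gamma\,(m')^{k/(k-1)}$. If $k = 1$, the cycle
is non-zero, since otherwise $T = 0$ would be a competitor; so $m' \ge 1$.
In both cases $(m^{1/k})' \ge k^{-1}(Q\gamma)^{(1-k)/k}$, and we integrate over
$(a,r)$.
\end{proof}

A current $V \in \bI_{k+1,\cs}(X)$ is {\em minimizing\/} if
$\M(V) = \Fill(\d V)$.

\begin{lemma} \label{lem:plateau}
For $0 \le k \le n$, every $Z \in \bZ_{k,\cs}(X)$ has a minimizing filling.
Any such filling $V$ satisfies $\|V\|(\B{x}{r}) \ge \theta r^{k+1}$ for
$x \in \spt(V)$ and $0 < r < d(x,\spt(Z))$. In particular,
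$\spt(V) \sub [\spt(Z)]_t$ for $t = (\M(V)/\theta)^{1/(k+1)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cone} and Theorem~\ref{thm:cpt}, there is a $V$ of least, and
finite, mass among the locally integral currents with boundary $Z$. Exchanging
$V \on \B{x}{r}$ for a current with the same boundary cannot lower the mass, so
$V$ is $(1,0)$-quasi-minimizing mod $\spt(Z)$. The same is true of every
minimizing filling. Lemma~\ref{lem:growth} gives the estimates, which show that
$\spt(V)$ is compact.
\end{proof}


\section{Thick pieces of minimizers} \label{sect:thick}

Let $V \in \bI_{n+1,\cs}(X)$. Borrowing a term from~\cite{HuaKS}, we call
$W \in \bI_{n+1,\cs}(X)$ a {\em piece\/} of $V$ if
\begin{equation} \label{eq:piece}
  \M(W) + \M(V-W) \le \M(V).
\end{equation}
For instance, $V \on \B{x}{s}$ is a piece for almost every $s$. Since always
$\|V\| \le \|W\| + \|V-W\|$, condition~\eqref{eq:piece} forces these two
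measures to be equal; hence $\|W\| \le \|V\|$. A piece of a minimizing current
is minimizing, because $\d T = \d W$ implies
\[
  \M(W) + \M(V-W) \le \M(V) \le \M(T + V - W) \le \M(T) + \M(V-W).
\]

The following result is the basis of the paper. The variational problem in its
proof is a constrained form of the one in Proposition~4.2 of~\cite{HuaKS}. For
a domain in $\R^{n+1}$ it amounts to minimizing $\lambda$ times perimeter minus
volume among subsets, as in the Cheeger problem.

\begin{proposition}[thick piece] \label{prop:thick}
There is a $\delta = \delta(n,c) > 0$ with the following property. If
$V \in \bI_{n+1,\cs}(X)$ is minimizing, $\lambda > 0$, and\/
$\M(V) > \lambda\,\M(\d V)$, then $V$ has a piece $W \ne 0$ such that\/
$\M(\d W) \le \M(\d V)$ and
\[
  \|W\|(\B{x}{r}) \ge \delta r^{n+1}
  \quad \text{for all $x \in \spt(W)$ and $0 < r \le \lambda$.}
\]
\end{proposition}

\begin{proof}
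Among the pieces of $V$, choose $W$ to minimize
\[
  \Phi(W) := \M(V-W) + \lambda\,\M(\d W).
\]
This is possible by Theorem~\ref{thm:cpt}: all pieces are supported in
$\spt(V)$ and have mass at most $\M(V)$, and both $\Phi$ and the left side
of~\eqref{eq:piece} are weakly lower semicontinuous. From
\[
  \Phi(W) \le \Phi(V) = \lambda\,\M(\d V) < \M(V) = \Phi(0)
\]
we see that $\M(\d W) \le \M(\d V)$ and $W \ne 0$.

Fix $x \in \spt(W)$, and write $B_s := \B{x}{s}$ and $m(s) := \|W\|(B_s) > 0$.
For almost every $s > 0$, the current $W' := W - W \on B_s$ is integral, and
\begin{align*}
  \M(W') &= \M(W) - m(s), \\
  \M(V-W') &\le \M(V-W) + m(s), \\
  \M(\d W') &\le \M(\d W) - \|\d W\|(B_s) + m'(s),
\end{align*}
the last because $\d W' = (\d W) \on (X \sm B_s) - \slice{W,x,s}$. By the first
two lines $W'$ is a piece of $V$. Hence $\Phi(W) \le \Phi(W')$, and the last
two lines yield $\|\d W\|(B_s) \le m'(s) + m(s)/\lambda$. Now $W \on B_s$ is
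minimizing, so by~\eqref{eq:eii},
\[
  (m(s)/\gamma)^{n/(n+1)} \le \M(\d(W \on B_s))
  \le \|\d W\|(B_s) + m'(s) \le 2m'(s) + m(s)/\lambda.
\]
In terms of $u := m^{1/(n+1)}$ and $\beta := \gamma^{-n/(n+1)}/(2n+3)$, this
reads
\[
  (2n+3)\beta \le (2n+2)\,u'(s) + u(s)/\lambda.
\]
Suppose that $u(r) < \beta r$ for some $r \le \lambda$. Then
$u/\lambda < \beta$ on $(0,r)$, so $u' \ge \beta$ almost everywhere on $(0,r)$,
and $u(r) \ge \beta r$ after all. Thus $\delta := \beta^{n+1}$ works.
\end{proof}


\section{Null sequences of cycles} \label{sect:null}

Let $\Omega$ be a compact metric space. We call a sequence $(T_i)$ in
$\bI_{k,\cs}(\Omega)$ {\em null\/} if it converges weakly to $0$ and has bounded
masses and, for $k \ge 1$, bounded boundary masses. Null sequences can be cut
along spheres, as is well known (compare Proposition~6.6 in~\cite{Lan} and
Lemma~4.1 in~\cite{GolL}).

\begin{lemma} \label{lem:cut}
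If $(T_i)$ is null, $y \in \Omega$, and $\eps > 0$, then for some
$s \in (\eps,2\eps)$ a subsequence of $(T_i \on \B{y}{s})$ is null.
\end{lemma}

\begin{proof}
We may assume that the measures $\|T_i\|$ converge weakly to a finite measure
$\mu$. For almost every $s$, all $T_i \on \B{y}{s}$ are integral,
$\mu(\{d(y,\cdot) = s\}) = 0$, and, if $k \ge 1$,
$\liminf_i \M(\slice{T_i,y,s}) < \infty$ by~\eqref{eq:slice} and Fatou's lemma.
Fix such an $s \in (\eps,2\eps)$. The required mass bounds then hold along a
subsequence. For $t > 0$, let $u \colon \Omega \to [0,1]$ be Lipschitz, equal
to $1$ on $\B{y}{s}$ and to $0$ outside $\B{y}{s+t}$. Then $T_i \on u \to 0$
weakly, and
\[
  \limsup_{i \to \infty} \M(T_i \on u - T_i \on \B{y}{s})
  \le \mu(\{s \le d(y,\cdot) \le s+t\}).
\]
The right side tends to $0$ with $t$, so $T_i \on \B{y}{s} \to 0$ weakly.
\end{proof}

The next proposition is the only form of flat convergence that we need. The
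scheme of closing up small parts by induction on the dimension and then coning
them off is Wenger's~\cite{Wen-FC}. Here the cutting is done in $\Omega$ and
the filling in $X_i$. No cone inequality is assumed for $\Omega$, and
compactness ensures that no thin remainder is left over.

\begin{proposition} \label{prop:null}
Let $X_i$ be proper metric spaces with $(\CI_n)[c]$, and let $K_i \sub X_i$ be
compact sets, each identified isometrically with a subset of\/ $\Omega$. If
$0 \le k \le n$ and the cycles $Z_i \in \bZ_{k,\cs}(K_i)$ form a null sequence
in $\Omega$, then $\Fill_{X_i}(Z_i) \to 0$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let $\eps > 0$. Since the hypotheses pass to
subsequences, it is enough to prove that
\begin{equation} \label{eq:liminf}
  \liminf_{i \to \infty} \Fill_{X_i}(Z_i) \le 5c\eps \sup_i \M(Z_i).
\end{equation}
Cover $\Omega$ by balls $\B{y_1}{\eps},\dots,\B{y_N}{\eps}$. Apply
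Lemma~\ref{lem:cut} to $(Z_i)$ at $y_1$, then at $y_2$ to the null sequence that
remains after the first part is subtracted, and so on. Along a subsequence this
gives
\[
  Z_i = \sum_{j=1}^N T_i^j, \qquad \M(Z_i) = \sum_{j=1}^N \M(T_i^j),
\]
where each sequence $(T_i^j)_i$ is null and $\spt(T_i^j)$ is a subset of $K_i$
of diameter at most $4\eps$.

If $k = 0$, the integers $T_i^j(1)$ tend to zero. So all $T_i^j$ are cycles for
large $i$, and \eqref{eq:liminf} follows from~\eqref{eq:cone}.

If $k \ge 1$, let $S_i^j$ be a minimizing filling of $\d T_i^j$ in $X_i$. By
induction, $\M(S_i^j) \to 0$ as $i \to \infty$. For large $i$,
Lemma~\ref{lem:plateau} then shows that the cycle $T_i^j - S_i^j$ is supported
in a ball of radius $5\eps$. The sum $R_i := \sum_j S_i^j$ is a cycle as well,
and $Z_i = \sum_j (T_i^j - S_i^j) + R_i$. By~\eqref{eq:cone}
and~\eqref{eq:eii},
\[
  \Fill_{X_i}(Z_i) \le 5c\eps \Bigl( \M(Z_i) + \sum_{j=1}^N \M(S_i^j) \Bigr)
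  + \gamma\,\M(R_i)^{(k+1)/k}.
\]
As $N$ is fixed, this proves~\eqref{eq:liminf}.
\end{proof}


\section{Isoperimetric inequalities} \label{sect:ii}

We first combine the two preceding sections to prove Wenger's
theorem~\cite{Wen-AR} in our setting.

\begin{theorem}[sub-Euclidean isoperimetric inequality] \label{thm:sii}
$(\AR_n) \Rightarrow (\SII_n)$.
\end{theorem}

\begin{proof}
Suppose that $(\SII_n)$ fails for some $\eps > 0$. Then there are cycles $Z_i$
with $\Fill(Z_i) \ge \eps r_i^{n+1}$, where $r_i := \max\{i,\M(Z_i)\}^{1/n}$.
We regard $Z_i$ as a cycle in $X_i := (X,r_i^{-1}d)$ and take a minimizing
filling $V_i$. Measured in $X_i$,
\[
  \M(Z_i) \le 1, \qquad \eps \le \M(V_i) \le \gamma.
\]
Let $W_i$ be the piece of $V_i$ given by Proposition~\ref{prop:thick} for
$\lambda := \eps/2$. Choose $x_i \in \spt(W_i)$ and put
$K_i := \spt(W_i) \cap \B{x_i}{2\lambda}$. By~\eqref{eq:slice}, there is an
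$s_i \in (\lambda,2\lambda)$ for which the minimizing current
$U_i := W_i \on \B{x_i}{s_i} \in \bI_{n+1,\cs}(K_i)$ satisfies
\[
  \M(\d U_i) \le 1 + \gamma/\lambda, \qquad
  \delta\lambda^{n+1} \le \M(U_i) = \Fill_{X_i}(\d U_i) \le \gamma.
\]
For $r \le \lambda$, a subset of $K_i$ with mutual distances greater than $2r$
has at most $\gamma/(\delta r^{n+1})$ points, since $W_i$ is thick. By
Theorems~\ref{thm:gromov} and~\ref{thm:cpt}, we may therefore assume that all
$K_i$ lie isometrically in a compact space $\Omega$ and that $U_i$ converges
weakly to some $U \in \bI_{n+1,\cs}(\Omega)$. We have $U \ne 0$, for otherwise
$(\d U_i)$ would be null, and Proposition~\ref{prop:null} would give
$\Fill_{X_i}(\d U_i) \to 0$.

Let $A_j \sub \spt(U)$ be as in Lemma~\ref{lem:blowup}. By lower semicontinuity
of mass, $d(\cdot,K_i) \to 0$ on $\spt(U)$, pointwise and hence uniformly. So
for each $j$ there are an index $i(j)$ with $r_{i(j)} \ge j^2$ and a set
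$Y_j \sub K_{i(j)}$ at Hausdorff distance at most $j^{-2}$ from $A_j$ in
$\Omega$. View $Y_j$ as a subset of $X$. With the metric $d$ divided by
$r_{i(j)}/j \to \infty$, these sets converge to the unit ball of an
$(n+1)$-dimensional normed space. Thus $(\AR_n)$ fails.
\end{proof}

All further uses of $(\SII_n)$ go through the following estimate. Its proof by
descent through dyadic scales is taken from Proposition~4.5 in~\cite{KleL} and
Proposition~5.2 in~\cite{GolL}.

\begin{proposition} \label{prop:decay}
Assume $(\SII_n)$. For all $C,\eta > 0$ there is a
$\varrho = \varrho(C,\eta) > 0$ such that if $V \in \bI_{n+1,\cs}(X)$ is
minimizing and $\d V$ has $(C,a)$-controlled density, then
\[
  \|V\|(\B{x}{r}) < \eta r^{n+1}
  \quad \text{for all $x \in X$ and $r > \max\{\varrho,a\}$.}
\]
\end{proposition}

\begin{proof}
Put $C' := 2^nC + 2^{n+1}\eta$ and $\eps := \eta\,(C')^{-(n+1)/n}$. Take the
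corresponding $M_0$ from $(\SII_n)$, and define $\varrho$ by
$C'\varrho^n = M_0$. The inequality holds for all large $r$, so it suffices to
derive it for $r > \max\{\varrho,a\}$ assuming it for $2r$. By~\eqref{eq:slice},
some $s \in (r,2r)$ satisfies $\M(\slice{V,x,s}) \le 2^{n+1}\eta r^n$. Then
$V \on \B{x}{s}$ is minimizing with boundary mass at most $C'r^n$, and
\[
  \|V\|(\B{x}{r}) \le \M(V \on \B{x}{s}) < \eps\,(C'r^n)^{(n+1)/n}
  = \eta r^{n+1}. \qedhere
\]
\end{proof}

The linear inequality now expresses the fact that $V$ has no room for a thick
piece. The converse is the observation used for Theorem~5.4 in~\cite{GolL}.

\begin{theorem}[linear isoperimetric inequality] \label{thm:lii}
$(\SII_n) \Leftrightarrow (\LII_n)$.
\end{theorem}

\begin{proof}
Assume $(\SII_n)$. Let $Z$ have $(C,a)$-controlled density, let $V$ be a
minimizing filling, and let $t > \max\{\varrho(C,\delta),a\}$. If
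$\M(V) > t\,\M(Z)$, then Proposition~\ref{prop:thick} gives a piece $W$ and a
point $x$ with $\|V\|(\B{x}{t}) \ge \|W\|(\B{x}{t}) \ge \delta t^{n+1}$,
contrary to Proposition~\ref{prop:decay}. So $(\LII_n)$ holds with $\nu = 1$ and
$\lambda = \varrho(C,\delta)$.

Assume $(\LII_n)$, and let $\eps > 0$. Put $t := \eps/(2\nu)$, take $\lambda$
for $C := t^{-n}$, and set $M_0 := (2\lambda/\eps)^n$. Every
$Z \in \bZ_{n,\cs}(X)$ has $(C,a)$-controlled density for
$a := t\,\M(Z)^{1/n}$. Hence
\[
  \Fill(Z) \le \max\{\lambda,\nu a\}\,\M(Z)
  \le \frac{\eps}{2} \max\{M_0,\M(Z)\}^{(n+1)/n}. \qedhere
\]
\end{proof}


\section{Cycles from quasi-isometric simplices} \label{sect:simplex}

Throughout this section, $\Delta,F,G,L$, and $f$ are as in the statement of
$(\SS_n)$, and $a > 0$. We identify the affine hull of $F$, oriented as part of
$\d\Delta$, with $\R^n$. The notation $s \lesssim t$ means that $s$ is at most
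$t$ times a constant depending only on $n,c,L$. The two lemmas below adapt the
construction in Proposition~3.7 of~\cite{KleL} and Proposition~6.2
of~\cite{GolL}. Using a grid spares us the choice of a triangulation when
$\Delta$ is thin.

\begin{lemma} \label{lem:cycle}
There exist a constant $K = K(n,c,L) \ge L$, a cycle $Z = S + S'$ with
$S,S' \in \bI_{n,\cs}(X)$, and a $K$-Lipschitz map $g \colon X \to \R^n$ such
that
\begin{enumerate}
\item $Z$ has $(K,a)$-controlled density,
  $\spt(S) \sub \bigcup_{x \in F}\B{f(x)}{Ka}$, and
  $\spt(S') \sub Y := [f(G)]_{Ka}$;
\item $d(q,f(x)) \le K\bigl( |g(q)-x| + d(q,f(F)) + a \bigr)$ for all $q \in X$
  and $x \in F$;
\item $\spt(g_\#S - \bb{F}) \sub [\d F]_{Ka}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion persists when $K$ increases, so we may treat them separately.

(1) Intersect the proper faces of $\Delta$ with the closed cubes, of all
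dimensions, of a grid of mesh $a$ in $\R^{n+1}$. This subdivides $\d\Delta$ into
a complex of convex cells of diameter $\lesssim a$. Each cube contains
$\lesssim 1$ cells. Hence each cell has $\lesssim 1$ faces, and a subset of a
facet with diameter $\lesssim r$, where $r \ge a$, contains $\lesssim (r/a)^n$
cells.

Orient the cells, and define a chain map $\iota$ from cellular chains to
$\bI_{*,\cs}(X)$ by induction on dimension: $\iota(v) := \bb{f(v)}$ for a
vertex, and $\iota(\sigma)$ is a minimizing filling of $\iota(\d\sigma)$ for a
cell of dimension $k \ge 1$. As $f(\sigma)$ has diameter $\lesssim a$,
inequality~\eqref{eq:cone} and Lemma~\ref{lem:plateau} give inductively
\begin{equation} \label{eq:cell}
  \M(\iota(\sigma)) \lesssim a^k, \qquad
  d(q,f(y)) \lesssim a \quad (q \in \spt(\iota(\sigma)),\ y \in \sigma).
\end{equation}
Put $Z := \iota(\d\Delta)$, $S := \iota(F)$, and $S' := \iota(G)$, using the
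boundary orientation. The claims on supports follow from~\eqref{eq:cell}.
For $p \in X$ and $r > a$, consider the $n$-cells $\sigma$ in a given facet for
which $\spt(\iota(\sigma))$ meets $\B{p}{r}$. Their union has diameter
$\lesssim r$, because its image under $f$ does. So there are
$\lesssim (r/a)^n$ of them, and $\|Z\|(\B{p}{r}) \lesssim r^n$.

(2) Define the coordinates of $g$ by McShane's formula
\[
  g_j(q) := \inf_{y \in F} \bigl( y_j + L\,d(q,f(y)) \bigr).
\]
They are $L$-Lipschitz, and $y_j - La \le g_j(f(y)) \le y_j$ for $y \in F$.
Therefore
\begin{equation} \label{eq:g}
  |g(q) - y| \lesssim d(q,f(y)) + a \quad (q \in X,\ y \in F).
\end{equation}
Insert this into $d(q,f(x)) \le d(q,f(y)) + L|y - g(q)| + L|g(q) - x| + a$ and
take the infimum over $y \in F$.

(3) By~\eqref{eq:cell} and~\eqref{eq:g}, there is a $b \lesssim a$ such that
$g_\#\iota(\sigma)$ is supported in the convex set $[\sigma]_b \sub \R^n$ for
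every cell $\sigma \sub F$. For the cells of dimension $k = 0,\dots,n-1$ in
turn, choose $H(\sigma) \in \bI_{k+1,\cs}([\sigma]_b)$ with
\[
  \d H(\sigma) = g_\#\iota(\sigma) - \bb{\sigma} - H(\d\sigma),
\]
extending $H$ linearly and omitting the last term for $k = 0$. This can be done
because the right side is, inductively, a cycle in $[\sigma]_b$. For $k = n$
the right side is a compactly supported $n$-cycle in $\R^n$, so it vanishes.
Summing over the positively oriented $n$-cells gives
$g_\#S - \bb{F} = H(\d F)$, which is supported in $[\d F]_b$.
\end{proof}

Away from $Y$, the cycle $Z$ projects to $F$ with degree one, and so does any
local replacement of it. To state this, put $P := 2K(K+2)$ and
$\kappa := \omega_n(2K^2)^{-n} \le 1$, where $\omega_n$ is the volume of the
unit ball in $\R^n$.

\begin{lemma} \label{lem:degree}
Let $x \in F$, $p \in \B{f(x)}{Ka}$, and $Pa < r < d(p,Y)$, and suppose that
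$Z_r := Z \on \B{p}{r}$ is integral. Then every $T \in \bI_{n,\cs}(X)$ with
$\d T = \d Z_r$ satisfies
\[
  \M(T) \ge \kappa r^n \quad \text{and} \quad x \in g(\spt(T)).
\]
\end{lemma}

\begin{proof}
The ball misses $Y$, so $Z_r = S \on \B{p}{r}$. As
$\bZ_{n,\cs}(\R^n) = \{0\}$,
\[
  g_\#T = g_\#Z_r = \bb{F} + (g_\#S - \bb{F}) - g_\#(S - Z_r).
\]
Let $t := r/K - (K+2)a > r/(2K)$. For $q \in \spt(S - Z_r)$ we have
$d(p,q) \ge r$, so Lemma~\ref{lem:cycle} gives
\[
  r - Ka \le d(q,f(x)) \le K\bigl( |g(q) - x| + (K+1)a \bigr),
\]
that is, $|g(q) - x| \ge t$. For $y \in \d F \sub G$ we have $d(p,f(y)) > r$, so
$r - Ka < K|x-y| + a$, and thus $|x-y| > t + Ka$. Consequently the open
$t$-ball about $x$ lies in $F$ and misses the supports of $g_\#S - \bb{F}$ and
$g_\#(S - Z_r)$. On this ball, $g_\#T$ agrees with $\bb{F}$. Hence
$x \in \spt(g_\#T) \sub g(\spt(T))$ and
$K^n\M(T) \ge \M(g_\#T) \ge \omega_n t^n$.
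\end{proof}


\section{Morse lemma, filling radius, and slim simplices} \label{sect:slim}

The first two results compare a lower density bound with
Proposition~\ref{prop:decay}, as in Theorem~5.1 of~\cite{KleL} and
Theorems~7.1 and~7.3 of~\cite{GolL}.

\begin{theorem}[Morse lemma]
$(\SII_n) \Rightarrow (\ML_n)$.
\end{theorem}

\begin{proof}
Let $Z$ and $Y$ be as in $(\ML_n)$, and let $V$ be a minimizing filling of $Z$.
Suppose that $x \in \spt(Z)$ and $2a < r < d(x,Y)$. For almost every
$s \in (a,r)$, the current $-\slice{V,x,s}$ has the same boundary as
$Z \on \B{x}{s}$. By quasi-minimality and Lemma~\ref{lem:growth},
\[
  Q\,\M(\slice{V,x,s}) \ge \|Z\|(\B{x}{s}) \ge \theta\,Q^{1-n}(s-a)^n.
\]
Integrating with~\eqref{eq:slice}, and using $r - a > r/2$, we get
$\|V\|(\B{x}{r}) \ge \eta r^{n+1}$ for
$\eta := \theta\,Q^{-n}2^{-(n+1)}/(n+1)$. Proposition~\ref{prop:decay} forces
$r \le l := \varrho(C,\eta)$. Thus $d(x,Y) \le \max\{l,2a\}$.
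\end{proof}

\begin{theorem}[filling radius]
$(\SII_n) \Rightarrow (\FR_n)$.
\end{theorem}

\begin{proof}
Put $h := \varrho(C,\theta)$, and let $V$ be a minimizing filling of the given
cycle $Z$. If there were $x \in \spt(V)$ and $r$ with
$\max\{h,a\} < r < d(x,\spt(Z))$, then Lemma~\ref{lem:plateau} and
Proposition~\ref{prop:decay} would give
$\theta r^{n+1} \le \|V\|(\B{x}{r}) < \theta r^{n+1}$.
\end{proof}

Each of the two conclusions of Lemma~\ref{lem:degree} now leads to the slim
simplex property.

\begin{theorem}[slim simplices]
Each of $(\ML_n)$ and $(\FR_n)$ implies $(\SS_n)$.
\end{theorem}

\begin{proof}
After replacing $a$ by $1+a$, we may assume that $a \ge 1$ and look for a bound
of the form $Da$. We use the notation of Sect.~\ref{sect:simplex}. As
$Y = [f(G)]_{Ka}$, it suffices to bound $d(f(x),Y)/a$ for $x \in F$,
independently of $\Delta,f,a$, and~$x$.

Assume $(\ML_n)$. Every $p \in \spt(Z) \sm Y$ belongs to $\spt(S)$, and hence
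to $\B{f(x)}{Ka}$ for some $x \in F$. The bound $\M(Z_r) \le Kr^n$ and
Lemma~\ref{lem:degree} thus show that $Z$ is $(K/\kappa,Pa)$-quasi-minimizing
mod~$Y$. It also has $(K,Pa)$-controlled density. So $\spt(Z) \sub [Y]_b$ for
$b := \max\{l,4Pa\}$, where $l = l(K,K/\kappa)$. Now let $p = f(x)$ with
$x \in F$. If $d(p,Y) > 2Pa$, then Lemma~\ref{lem:degree} with $T = Z_r$ shows
that $Z_r \ne 0$ for some $r < 2Pa$, so that $d(p,\spt(Z)) \le 2Pa$. In any
case,
\[
  d(p,Y) \le 2Pa + b \le (6P + l)a.
\]

Assume $(\FR_n)$. Take a filling $V$ of $Z$ supported in $[\spt(Z)]_b$, where
now $b := \max\{h,a\}$ and $h = h(K)$. Let $p = f(x)$ with $x \in F$. For almost
every $r$ with $Pa < r < d(p,Y) - b$, Lemma~\ref{lem:degree} applies to
$T = -\slice{V,p,r}$. It gives a point $q \in \spt(V)$ with $d(p,q) = r$ and
$g(q) = x$. The ball $\B{q}{b}$ meets $\spt(Z)$ but not $Y$, so it meets
$\spt(S)$, and $d(q,f(F)) \le b + Ka$. By part~(2) of Lemma~\ref{lem:cycle},
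$r \le K(b + Ka + a) \le Kb + Pa$. Therefore
\[
  d(p,Y) \le (K+1)b + Pa \le \bigl( (K+1)(h+1) + P \bigr)a. \qedhere
\]
\end{proof}

The last implication is a scaling argument, as in Proposition~7.4
of~\cite{GolL}.

\begin{proposition} \label{prop:ss-ar}
$(\SS_n) \Rightarrow (\AR_n)$.
\end{proposition}

\begin{proof}
Suppose that $(\AR_n)$ fails. Passing to a subspace of the limiting normed
space, we obtain a norm $\|\cdot\|$ on $\R^{n+1}$ with unit ball $B$, numbers
$r_i \to \infty$ and $\eps_i \to 0$, and maps $f_i \colon r_iB \to X$ with
\[
  \bigl| d(f_i(u),f_i(v)) - \|u-v\| \bigr| \le \eps_ir_i
  \quad (u,v \in r_iB).
\]
For the Euclidean metric, $f_i$ is an $(L,\eps_ir_i)$-quasi-isometric embedding
with $L$ independent of $i$. Fix an $(n+1)$-simplex $\Delta \sub B$, and let
$t > 0$ be the $\|\cdot\|$-distance from the barycenter of one facet to the
union of the others. Applying $(\SS_n)$ to $r_i\Delta$ gives
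$(t - \eps_i)r_i \le D(1 + \eps_ir_i)$, which is false for large $i$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

Finally, let $\cX$ be a class of proper metric spaces satisfying $(\CI_n)[c]$
with a common $c$. Read $(\AR_n)$ as allowing the sets $Y_i$ to lie in
different members of $\cX$, and the other five properties as holding with
constants common to all members. The six properties are then still equivalent.
Indeed, the proofs of Theorem~\ref{thm:sii} and Proposition~\ref{prop:ss-ar}
apply unchanged when the space varies with $i$. In every other implication,
the new constants are computed from $n$, $c$, and the constants in the
hypothesis. In~\cite{GolL} the rank condition for a class is phrased with
limits that are bi-Lipschitz to compact sets of positive measure in $\R^k$. The
blow-up in Lemma~\ref{lem:blowup} and the diagonal choice in
Theorem~\ref{thm:sii} turn such a limit into a normed ball, so the two
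conditions agree.


\end{document}
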